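\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\MS}{\mathrm{SS}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RG}{R\Gamma}
\newcommand{\RcHom}{R\mathcal{H}om}
\newcommand{\cH}{\mathcal{H}}

\title{Ten concurrent normals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
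\maketitle

\begin{abstract}
We show that every convex body in $\bR^n$, $n\geq 5$, has ten boundary points whose normals pass through a common point. No smoothness or genericity is assumed. For $n=5$ this is the sharp number predicted by the concurrent normals conjecture, although we place the common point inside the body only under extra hypotheses. The result follows from an extension of Bonnesen's alternation theorem to every pair of Morse indices, which we prove by finding Reeb chords between the cohomological truncations of a sheaf.
\end{abstract}

\section{Introduction}
Let $K\subset\bR^n$ be a convex body, that is, a compact convex set with nonempty interior. A point $p\in\partial K$ is a \emph{foot} of $x\in\bR^n$ if $x\in p+\bR u$ for some outer unit normal $u$ of $K$ at $p$. The center of an ellipsoid with distinct axes has $2n$ feet, and no point has more. The concurrent normals conjecture says that no convex body does better than the ellipsoid.

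\begin{conjecture}[{\cite[Problem A3]{CFG}}]\label{conj}
Every convex body in $\bR^n$ has an interior point with at least $2n$ feet.
\end{conjecture}

The planar case is elementary. Two more dimensions are known:

\begin{theorem}[Heil \cite{Heil79,Heil85}, Pardon \cite{Pardon}]\label{known}
Conjecture \ref{conj} holds for $n=3$. It holds for $n=4$ if $\partial K$ is of class $C^{1,1}$.
\end{theorem}

Much less is known for $n\geq5$, even when the point is allowed to lie anywhere in $\bR^n$; see \cite{DRE,PS} for recent accounts. For smooth bodies and under mild conditions, Grebennikov--Panina \cite{GP}, following Martinez-Maure \cite{MM}, found a point with six feet on almost every normal. For generic simple polytopes there is a point with $2n+4$ feet (see Nasonov--Panina \cite{NP} and the references there), but this does not pass to limits, since feet can merge.

In this paper, we obtain the conjectured number in dimension five for all convex bodies, together with the same bound in all higher dimensions.

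\begin{theorem}\label{main}
Let $K\subset\bR^n$ be a convex body with $n\geq5$.
\begin{enumerate}
\item There is a point of $\bR^n$ with at least ten feet.
\item If no point has infinitely many feet, then the points with at least ten feet contain a set of positive Lebesgue measure.
\end{enumerate}
\end{theorem}

This falls short of Conjecture \ref{conj} for $n=5$ in one respect: we do not prove in general that the point lies in the interior of $K$. Two cases in which it does are given in Section \ref{position}.

Theorem \ref{main} comes from a statement valid in every dimension. Bonnesen \cite{Bonnesen} showed that a convex curve touches the two circles of its thinnest enclosing annulus in four alternating points, and B\'ar\'any \cite{Barany} studied the thinnest shell in higher dimensions. These contact points are minima and maxima of a distance function, so their Morse indices are $0$ and $n-1$. We show that such an alternation occurs for any two indices. In Section \ref{barcodes} we define a number $m_i(x,t)$ which counts homologically the feet of $x$ of index $i$ at distance $t-1$ from $x$. The set of outer normals at these distances is denoted by $U(x,t)$.

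\begin{theorem}\label{alternation}
Let $K\subset\bR^n$, $n\geq2$, be a convex body such that every point has finitely many feet. For any $0\leq i<j\leq n-1$, there are $x\in\bR^n$ and $1<t<t'$ such that
\begin{equation}
m_i(x,t)\geq2,\qquad m_j(x,t')\geq 2,\qquad \conv U(x,t)\cap\conv U(x,t')\neq\varnothing .
\end{equation}
\end{theorem}

Let us explain the proof. The sublevel sets of all the distance functions form one complex of sheaves $A$ on $\bR^n\times\bR$. Its microsupport consists of multiples of covectors $(u,1)$ with $|u|=1$, and by convexity the same $u$ never occurs at two levels over one $x$. A cohomological truncation of $A$ can have further covectors $(\xi,1)$ with $|\xi|<1$. We show that these appear only where two critical points of the same index have the same value. On the other hand, a nonzero morphism between two truncations forces them to share a covector at two different levels. This covector must be of the new kind at both ends.

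Several ingredients come from earlier work. Recording the value of a function in an extra variable is due to Tamarkin \cite{Tam} (see also Guillermou--Schapira \cite{GS}). Proposition \ref{chord} is a variant of the usual way of detecting Reeb chords by morphisms of sheaves; see Guillermou \cite{Gui} and Li \cite{Li}. Lemma \ref{convex} is a known consequence of the cut-off lemma of Kashiwara--Schapira \cite{KS}. The pairing of critical values goes back to Barannikov \cite{Barannikov}, and the ties detected by our truncations are analogues of the switches of Chekanov--Pushkar \cite{CP}.

The paper is arranged as follows. In Section 2, we study distance functions and reduce the counting of feet to barcodes. In Section 3, we collect what we need about microsupports. In Section 4, we introduce $A$ and study its truncations. In Section 5, we prove the theorems and discuss the position of the point.

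\section{Distance functions}
In this section, we describe the feet as critical points. Throughout the paper, $K\subset\bR^n$ is a convex body of diameter $D$ with $n\geq2$, and $\bk$ is a field.

\subsection{Critical points}
We set
\begin{equation}
d(x):=\min_{y\in K}|y-x|,\qquad \mu(x):=\max_{y\in K}|y-x|,\qquad \Sigma:=\{q\in\bR^n\mid d(q)=1\}.
\end{equation}
For $q\in\Sigma$, let $p(q)$ be the nearest point of $K$ and put $\nu(q):=q-p(q)$. These maps are Lipschitz, and $\Sigma$ is a convex $C^{1,1}$ sphere with outer unit normal $\nu$. The map $q\mapsto(p(q),\nu(q))$ is a bijection onto the pairs consisting of a point of $\partial K$ and an outer unit normal there.

For $x\in\bR^n$, define $g_x\colon\Sigma\to\bR$ by $g_x(q):=|q-x|$. Its maximum is $1+\mu(x)$.

\begin{definition}
A point $q\in\Sigma$ is a \emph{critical point} of $g_x$ if $x=q-r\nu(q)$ for some $r\in\bR$. Its value is then $|r|$. We call $q$ \emph{inner} if $r>1$ and \emph{outer} if $r\leq1$.
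\end{definition}

\begin{lemma}\label{critical}
\begin{enumerate}
\item If $x\in\Int K$, there is no outer critical point. Otherwise the outer critical points form a nonempty contractible set. This is the set of minimum points of $g_x$, and the minimum is $|1-d(x)|$.
\item The value $r$ of an inner critical point satisfies $r\geq1+d(x)$ and $(r-1)^2\geq\mu(x)^2-D^2$.
\item The map $p$ sends critical points to feet of $x$. It is injective on the inner critical points, and on all critical points if $x\notin\partial K$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a critical point we have $p(q)-x=(r-1)\nu(q)$. Hence $p(q)$ is a foot, and $r-1=|p(q)-x|\geq d(x)$ if $q$ is inner. If $p(q)\neq x$, then $p(q)$ determines $\nu(q)$ up to sign, and only one sign gives an outer normal because $\Int K\neq\varnothing$. This proves 3.

If $r<1$, then $x\notin K$ and $p(q)$ is the point of $K$ nearest to $x$, so there is exactly one such $q$ for each $x\notin K$. If $r=1$, then $x\in\partial K$, and these critical points are the points $x+u$ with $u$ a unit vector in the normal cone at $x$. This cone is convex and contains no line, so they form a contractible set. In both cases the value is $|1-d(x)|$, which is smaller than every inner value. This proves 1.

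Let $q$ be inner and let $q'$ be a maximum point. Since $1+\mu(x)>|1-d(x)|$, the point $q'$ is inner and $|p(q')-x|=\mu(x)$. Convexity gives $\langle p(q')-x,\nu(q)\rangle\leq r-1$. Therefore
\begin{equation}
D^2\geq|p(q')-p(q)|^2\geq\mu(x)^2+(r-1)^2-2(r-1)^2,
\end{equation}
which proves 2.
\end{proof}

If some point has infinitely many feet, Theorem \ref{main} holds trivially. We therefore make the following assumption.

\begin{assumption}\label{finite}
From now on, every point of $\bR^n$ has finitely many feet.
\end{assumption}

Then each $g_x$ has finitely many inner critical points, each of them is an isolated critical point, and $g_x$ has finitely many critical values.

\subsection{Barcodes}\label{barcodes}
We set $\Sigma_{x,t}:=\{g_x\leq t\}$. We write $\tilde H^*$ for reduced \v{C}ech cohomology with coefficients in $\bk$, with $\tilde H^{-1}(\varnothing)=\bk$. If $(t,t']$ contains no critical value, then $\tilde H^*(\Sigma_{x,t'})\to\tilde H^*(\Sigma_{x,t})$ is an isomorphism, by the deformation lemma and the continuity of \v{C}ech cohomology. At a regular value, $\Sigma_{x,t}$ is a compact manifold with boundary. Hence all these groups are finite dimensional, and the persistence module $t\mapsto\tilde H^j(\Sigma_{x,t})$ is a finite sum of interval modules. The intervals are the \emph{bars of degree $j$}.

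There are two unbounded bars, namely $(-\infty,\min g_x)$ in degree $-1$ and $[\max g_x,\infty)$ in degree $n-1$. The other bars have the form $[a,b)$. For a bar of degree $j$, we say that a finite left end has \emph{index} $j$ and a finite right end has \emph{index} $j+1$. Let $m_i(x,t)$ be the number of ends of index $i$ located at $t$, and put $m_i(x):=\sum_t m_i(x,t)$. The exact sequence of a pair gives
\begin{equation}\label{mi}
m_i(x,t)=\dim H^i(\Sigma_{x,t},\Sigma_{x,t-\eta})\qquad\text{for small }\eta>0 .
\end{equation}

We call a critical point $q$ of $g_y$, with $y=q-r\nu(q)$, \emph{nondegenerate} if $\nu$ is differentiable at $q$ and the symmetric operator $\mathrm{id}-r\,d\nu_q$ on $T_q\Sigma$ is invertible. Its index is the number of negative eigenvalues of this operator.

\begin{proposition}\label{count}
Let $x\in\bR^n$. For almost every $y$ in some neighborhood of $x$, all critical points of $g_y$ are nondegenerate, and at least $m_i(x)$ of them have index $i$. In particular, if $g_x$ has $b$ bounded bars, almost every such $y$ has at least $2b+2$ feet.
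\end{proposition}
\begin{proof}
The map $\Sigma\times\bR\to\bR^n$, $(q,r)\mapsto q-r\nu(q)$, is locally Lipschitz. By Rademacher's theorem and the area formula, the set where it has no invertible differential has an image of measure zero. Take $y$ outside this image and outside $\Sigma\cup\partial K$. Then all critical points of $g_y$ are nondegenerate, and there are finitely many of them.

Near a critical point $q$, write the points of $\Sigma$ as $q+v+\varphi(v)\nu(q)$ with $v\in T_q\Sigma$. In this chart $G:=g_y^2$ equals $|v|^2+(r+\varphi(v))^2$. Put $E(v):=\langle v-r\,d\nu_q v,v\rangle$. Since $\nabla\varphi(v)=-d\nu_qv+o(|v|)$, we have
\begin{equation}
\nabla G=\nabla E+o(|v|),\qquad G=r^2+E+o(|v|^2).
\end{equation}
Let $\chi$ be a smooth function equal to $1$ for $|v|\leq1/2$ and to $0$ for $|v|\geq1$. Replace $G$ by $G-\chi(v/\rho)(G-r^2-E)$. On $\rho/2\leq|v|\leq\rho$, its gradient is $\nabla E+o(\rho)$, which does not vanish for small $\rho$.

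Doing this at every critical point, we get a positive $C^1$ function $G'$, arbitrarily close to $G$, with the same critical points, which is a nondegenerate quadratic function in a chart near each of them. By Morse theory, the number of ends of index $i$ in the barcode of $\sqrt{G'}$ is the number of critical points of index $i$.

We now use the stability theorem \cite{BL}: if two persistence modules are $\epsilon$-interleaved, the bars of one which are longer than $2\epsilon$ can be matched injectively with bars of the other, moving each end by at most $\epsilon$. We have $|g_x-g_y|\leq|x-y|$. So if $|x-y|$ is less than a quarter of the length of every bar of $g_x$, and $\rho$ is small, then $\sqrt{G'}$ has at least $m_i(x)$ ends of index $i$. The last assertion follows from $\sum_im_i(x)=2b+2$ and Lemma \ref{critical}.3.
\end{proof}

\section{Microsupports}
In this section, we prove two general statements on sheaves. Neither requires constructibility.

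\subsection{Notations}
For a manifold $X$, let $D^b(X)$ be the bounded derived category of sheaves of $\bk$-vector spaces. The microsupport $\MS(F)$ of $F\in D^b(X)$ is a closed conic subset of $T^*X$, and we set $\MS_P(F):=\MS(F)\cap T^*_PX$. We use the following facts from \cite{KS}.
\begin{enumerate}
\item[(a)] In a distinguished triangle, the microsupport of each term lies in the union of the other two (5.1.3).
\item[(b)] The constant sheaf on a closed $C^1$ submanifold has the conormal bundle as its microsupport. If $d\phi\neq0$ on $\{\phi=0\}$, then $\MS_P(\bk_{\{\phi\geq0\}})=\bR_{\geq0}\,d\phi_P$ at the points of $\{\phi=0\}$ (5.1.1, 5.3.2, 5.3.3).
\item[(c)] If $f$ is proper on $\supp F$, every covector in $\MS(Rf_*F)$ pulls back, at some point of the fiber, to a covector in $\MS(F)$ (5.4.4). Microsupport commutes with pull-back by submersions. If $\MS(F)$ lies in the zero section, the cohomology sheaves of $F$ are locally constant (5.4.5).
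\item[(d)] If $\MS(F)\cap(-\MS(G))$ lies in the zero section, then $\MS(F\otimes G)\subset\MS(F)+\MS(G)$. If $\MS(F)\cap\MS(G)$ lies in the zero section, then $\MS(\RcHom(F,G))\subset\MS(G)-\MS(F)$ (5.4.14).
\item[(e)] Let $\gamma:=\bR_{\leq0}e_N\subset\bR^N$. Let $\bR^N_\gamma$ be $\bR^N$ with the topology formed by the open sets $V$ with $V+\gamma=V$, and let $\phi_\gamma\colon\bR^N\to\bR^N_\gamma$ be the identity. The exact functor $\phi_\gamma^{-1}$ is fully faithful on derived categories. A complex $F\in D^b(\bR^N)$ is in its image if and only if $\xi_N\geq0$ on $\MS(F)$. In this case $\RG(V+\gamma;F)\simeq\RG(V;F)$ for every convex open $V$ (3.5.3, 3.5.5, 5.2.3).
\end{enumerate}

\subsection{Truncations}
\begin{lemma}\label{convex}
Let $P$ be a point of an open set $\Omega\subset\bR^N$, and let $\Gamma\subset T_P^*\Omega$ be a closed convex cone containing no line.
\begin{enumerate}
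\item If $F\in D^b(\Omega)$ satisfies $\MS_P(F)\subset\Gamma$, then so do $H^j(F)$, $\tau_{\leq j}F$ and $\tau_{\geq j}F$.
\item If two sheaves satisfy this condition, then so does the kernel of any morphism between them.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v$ be a vector with $\langle\xi,v\rangle>0$ for all $\xi\in\Gamma\setminus\{0\}$. Microsupports are closed and conic, so $\langle\xi,v\rangle\geq0$ on the given microsupports over a small open box around $P$ whose last edge is parallel to $v$. Identify the box with $\bR^N$ by a product of increasing diffeomorphisms. The inequality becomes $\xi_N\geq0$. By (e), the given objects lie in the image of an exact fully faithful functor. Hence so do the cohomology sheaves, the truncations and the kernel, and they satisfy the same inequality. Finally, $\Gamma$ is the intersection of the half-spaces $\{\langle\xi,v\rangle\geq0\}$ over all such $v$.
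\end{proof}

\subsection{Chords}
We set $X:=\bR^n\times\bR$ and write points of $T^*X$ as $(x,t;\xi,\theta)$.

\begin{proposition}\label{chord}
Let $F,G\in D^b(X)$ with $\Hom(F,G)\neq0$. Assume that $\theta>0$ for every nonzero covector in $\MS(G)$, and that for every $\epsilon>0$ the set
\begin{equation}\label{compact}
\{(x,t,t')\mid(x,t)\in\supp G,\ (x,t')\in\supp F,\ t'-t\geq\epsilon\}
\end{equation}
is compact. Then there are $x$, $\xi$ and $t<t'$ with $(x,t;\xi,1)\in\MS(G)$ and $(x,t';\xi,1)\in\MS(F)$.
\end{proposition}
\begin{proof}
On $X\times\bR$, consider the maps $\alpha(x,t,s):=(x,t)$, $\beta(x,t,s):=(x,t+s)$ and $\sigma(x,t,s):=s$, and set
\begin{equation}
\cH:=\RcHom(\alpha^{-1}F,\beta^!G).
\end{equation}
The covectors of $\alpha^{-1}F$ have the form $(\xi',\theta',0)$ and those of $\beta^!G$ have the form $(\xi,\theta,\theta)$. By the first assumption these sets meet only in the zero section. So, by (d), every covector of $\cH$ at $(x,t,s)$ has the form
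\begin{equation}\label{SSH}
(\xi-\xi',\theta-\theta',\theta),\qquad(\xi',\theta')\in\MS_{(x,t)}(F),\quad(\xi,\theta)\in\MS_{(x,t+s)}(G).
\end{equation}

Suppose that the conclusion fails. By the second assumption, $\sigma$ is proper on $\supp\cH$ over $(-\infty,0)$, and $\cH$ vanishes for $s\ll0$. By (c) and \eqref{SSH}, the cohomology sheaves of $R\sigma_*\cH$ are locally constant on $(-\infty,0)$, hence zero there. Thus $\RG(X\times(-1,0);\cH)=0$.

The last component in \eqref{SSH} is nonnegative. By (e), the restriction
\begin{equation}
\RG(X\times(-1,1);\cH)\to\RG(X\times(0,1);\cH)
\end{equation}
is an isomorphism, since both sides are identified with $\RG(X\times(-\infty,1);\cH)$. These two facts show that $\RG(X;\iota^!\cH)=0$, where $\iota$ is the inclusion of $X\times\{0\}$. But $\alpha\iota=\beta\iota=\mathrm{id}$, so $\iota^!\cH\simeq\RcHom(F,G)$ by \cite[3.1.13]{KS}. This contradicts $\Hom(F,G)\neq0$.
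\end{proof}

\section{The sheaf of sublevel sets}
In this section, we assemble the sets $\Sigma_{x,t}$ into a complex of sheaves and examine its truncations.

\subsection{Definition}
For a smooth function $\psi\geq0$ on $\bR^n$, we set
\begin{equation}
Z^\psi:=\{(x,t,q)\in X\times\Sigma\mid|q-x|+\psi(q)\leq t\}.
\end{equation}
Let $\pi\colon X\times\bR^n\to X$ be the projection, which is proper on $Z^\psi$. Let $A^\psi\in D^b(X)$ be the cone of $\bk_X\to R\pi_*\bk_{Z^\psi}$, and put $A:=A^0$. The stalk of $H^j(A)$ at $(x,t)$ is $\tilde H^j(\Sigma_{x,t})$. For $\psi\leq\psi'$, the octahedral axiom gives a distinguished triangle
\begin{equation}\label{triangle}
R\pi_!\bk_{Z^\psi\setminus Z^{\psi'}}\to A^\psi\to A^{\psi'}\xrightarrow{[1]}.
\end{equation}

\begin{lemma}\label{estimate}
Suppose that $t>0$ and that $\psi$ vanishes near $x$. Every nonzero covector in $\MS_{(x,t)}(A^\psi)$ is a positive multiple of $(u,1)$, where $u=(q-x)/|q-x|$ for a critical point $q$ of $g_x+\psi$ with value $t$.
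\end{lemma}
\begin{proof}
On $X\times\bR^n$, the sheaf $\bk_{Z^\psi}$ is the tensor product of the constant sheaves on $X\times\Sigma$ and on $\{t-|q-x|-\psi(q)\geq0\}$. Over the given $(x,t)$, we have $q\neq x$ on the boundary of the second set. By (b), the covectors of the first factor are $(0,0,c\nu(q))$ with $c\in\bR$. The nonzero covectors of the second are $\lambda(u,1,-u-\nabla\psi(q))$ with $\lambda>0$, at the points where $|q-x|+\psi(q)=t$. The last component of a sum of two such covectors can vanish only if $q$ is a critical point. The lemma follows from (d), (c) and (a).
\end{proof}

We set $Q:=\{(x,t)\in X\mid t\geq1+d(x)\}$. For $(x,t)\in Q$, consider the compact set
\begin{equation}
U(x,t):=\{\nu(q)\mid q\text{ is a critical point of }g_x\text{ with value }t\}.
\end{equation}
By Lemma \ref{critical}, these critical points are inner if $t>1$. If $t=1$, the set $U(x,1)$ is empty unless $x\in\partial K$, and then it is the set of outer unit normals at $x$. In both cases $q=x+t\nu(q)$.

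\begin{lemma}\label{support}
\begin{enumerate}
\item For $j\geq0$, we have $\supp\tau_{\geq j}A\subset Q\cap\{(t-1)^2\geq\mu(x)^2-D^2\}$.
\item For $j\leq n-2$, we have $\supp\tau_{\leq j}A\subset\{t\leq1+\mu(x)\}$.
\item Let $P\in Q$. Every nonzero covector of $\tau_{\leq j}A$ or $\tau_{\geq j}A$ at $P$ is a positive multiple of some $(\xi,1)$ with $\xi\in\conv U(P)$.
\item Let $P\in Q$ and $|\xi|<1$. Then $(\xi,1)\in\MS_P(\tau_{\leq j}A)$ if and only if $(\xi,1)\in\MS_P(\tau_{\geq j+1}A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $t$ is below all inner critical values, then $\Sigma_{x,t}$ is empty or acyclic by Lemma \ref{critical}.1. Hence Lemma \ref{critical}.2 gives the inequalities of 1 at the points where the stalk is nonzero. They pass to the closure. For $t\geq1+\mu(x)$ we have $\Sigma_{x,t}=\Sigma$, which gives 2. Assertion 3 follows from Lemmas \ref{estimate} and \ref{convex}. Assertion 4 follows from (a), because $(\xi,1)\notin\MS_P(A)$ by Lemma \ref{estimate}.
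\end{proof}

The next lemma restricts the possible chords. It uses the convexity of $K$ in an essential way.

\begin{lemma}\label{hulls}
\begin{enumerate}
\item If $(x,1)\in Q$, then $0\notin\conv U(x,1)$.
\item If $(x,t)\in Q$, $t<t'$ and $\xi\in\conv U(x,t)\cap\conv U(x,t')$, then $t>1$ and $|\xi|<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $y\in\Int K$, we have $\langle v,x-y\rangle>0$ for all $v\in U(x,1)$. This proves 1.

Suppose that $t=1$ in 2. Each $u\in U(x,t')$ is a positive multiple of $p-x$ for some $p\in K$. Hence $\langle u,v\rangle\leq0$ for all $v\in U(x,1)$. Taking convex combinations gives $|\xi|^2\leq0$, which contradicts 1.

Suppose that $|\xi|=1$. Then $\xi$ is an extreme point of the unit ball, so it belongs to both $U(x,t)$ and $U(x,t')$. Thus $x+t\xi$ and $x+t'\xi$ both lie on the supporting hyperplane of $\Sigma$ with outer normal $\xi$. This forces $t=t'$, a contradiction.
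\end{proof}

\subsection{Microsupport of the truncations}
The following proposition is the key step.

\begin{proposition}\label{tie}
Let $P=(x,t)\in Q$ with $t>1$. Suppose that $(\xi,1)\in\MS_P(\tau_{\leq j}A)$ for some $\xi$ with $|\xi|<1$. Then $m_{j+1}(x,t)\geq2$, and $\tilde H^j(\Sigma_{x,t-\eta})\neq0$ for small $\eta>0$.
\end{proposition}

We first separate the contributions of the critical points. Let $q_1,\dots,q_k$ be the critical points of $g_x$ with value $t$, and put $\Gamma_l:=\bR_{\geq0}\,(\nu(q_l),1)$. Fix $0<\eta<t$ such that $g_x$ has no critical value in $[t-\eta,t)$.

\begin{lemma}\label{split}
On a small ball $\Omega$ around $P$, there is a distinguished triangle
\begin{equation}
\bigoplus_{l=1}^kB_l\to A\to L\xrightarrow{[1]}
\end{equation}
with the following properties.
\begin{enumerate}
\item $H^i(L)$ is the constant sheaf with stalk $\tilde H^i(\Sigma_{x,t-\eta})$.
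\item $\MS_P(B_l)\subset\Gamma_l$.
\item $\sum_l\dim H^i(B_l)_P=m_i(x,t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose smooth functions $\chi_l\colon\bR^n\to[0,1]$ with disjoint compact supports, such that $\chi_l=1$ near $q_l$, and such that $\supp\chi_l$ contains neither $x$ nor any critical point other than $q_l$. The gradient of $g_x$ is bounded away from zero on $\Sigma\cap\supp d\chi_l$. So for small $0<\epsilon<\eta$, adding some of the functions $\epsilon\chi_l$ to $g_x$ does not change the set of critical points. It only raises the values of the corresponding $q_l$ to $t+\epsilon$. We set
\begin{equation}
\psi:=\epsilon\sum_l\chi_l,\qquad L:=A^\psi,\qquad Z_l:=Z^0\setminus Z^{\epsilon\chi_l},\qquad B_l:=R\pi_!\bk_{Z_l}.
\end{equation}
Since the supports are disjoint, $Z^0\setminus Z^\psi$ is the topological sum of the $Z_l$. Hence \eqref{triangle} gives the required triangle.

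The function $g_x+\psi$ has no critical value in $[t-\eta,t]$. By Lemma \ref{estimate}, $L$ has no nonzero covector at $P$, and hence none over a small ball $\Omega$. So its cohomology sheaves are constant on $\Omega$. Consider the inclusions
\begin{equation}
\{g_x+\psi\leq t-\eta\}\subset\Sigma_{x,t-\eta}\subset\{g_x+\psi\leq t-\eta+\epsilon\}\subset\Sigma_{x,t-\eta+\epsilon}.
\end{equation}
Both composites of two consecutive inclusions induce isomorphisms on cohomology. Hence so does the middle inclusion, and so does $\Sigma_{x,t-\eta}\subset\{g_x+\psi\leq t\}$. This proves 1, and with \eqref{mi} it proves 3.

Finally, $Z_l=Z^{\psi-\epsilon\chi_l}\setminus Z^\psi$, so there is a triangle $B_l\to A^{\psi-\epsilon\chi_l}\to L\xrightarrow{[1]}$. The only critical point of $g_x+\psi-\epsilon\chi_l$ with value $t$ is $q_l$. Thus 2 follows from Lemma \ref{estimate} and (a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{tie}]
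We work on $\Omega$ and put $B:=\bigoplus_lB_l$. Let
\begin{equation}
\delta=(\delta_l)_l\colon H^j(L)\to\bigoplus_lH^{j+1}(B_l)
\end{equation}
be the connecting morphism. Let $C$ be the cone of $\tau_{\leq j}B\to\tau_{\leq j}A$. Extend the natural morphisms to a morphism from this triangle to the triangle of Lemma \ref{split}. The five lemma gives $H^i(C)\simeq H^i(L)$ for $i<j$. Moreover $H^j(C)\simeq\operatorname{coker}(H^j(B)\to H^j(A))\simeq\ker\delta$, and $H^i(C)=0$ for $i>j$. By (a) and Lemma \ref{convex}.1, we obtain
\begin{equation}\label{cut}
\MS_P(\tau_{\leq j}A)\subset\{0\}\cup\bigcup_l\Gamma_l\cup\MS_P(\ker\delta).
\end{equation}

The sheaf $H^j(L)$ is constant of finite rank. So if the stalk of $\delta_l$ at $P$ is zero, then $\delta_l$ vanishes near $P$. Suppose that at most one of the $\delta_l$ has a nonzero stalk at $P$. Near $P$, the sheaf $\ker\delta$ is then constant or equal to $\ker\delta_l$ for a single $l$. In the latter case $\MS_P(\ker\delta)\subset\Gamma_l$ by both parts of Lemma \ref{convex}. In either case \eqref{cut} contradicts $|\xi|<1$.

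Therefore at least two of the $\delta_l$ have nonzero stalks at $P$. Their common source and both of their targets are nonzero at $P$. The two assertions now follow from Lemma \ref{split}.1 and Lemma \ref{split}.3.
\end{proof}

\subsection{Nonvanishing}
\begin{proposition}\label{nonzero}
For every $0\leq j\leq n-2$, the sheaf $H^j(A)$ is nonzero.
\end{proposition}
\begin{proof}
Suppose that $H^j(A)=0$, and put $T:=\tau_{\geq j+1}A$. By Lemma \ref{support}, the support of $T$ lies in $Q$, and its nonzero covectors are positive multiples of covectors $(\xi,1)$. We claim that $\xi\neq0$. Over points with $t=1$, this follows from Lemma \ref{hulls}.1. Over points with $t>1$, it follows from Lemma \ref{support}.4 and the second assertion of Proposition \ref{tie}.

The projection $(x,t)\mapsto t$ is proper on $Q$. By the claim and (c), the direct image of $T$ has locally constant cohomology sheaves on $\bR$. It vanishes for $t<1$, so it is zero. Write $A_t$ for the restriction of $A$ to $\bR^n\times\{t\}$. By proper base change,
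\begin{equation}\label{iso}
\RG(\bR^n;\tau_{\leq j}A_t)\to\RG(\bR^n;A_t)
\end{equation}
is an isomorphism for every $t$.

Choose $t\geq\max_{q\in\Sigma}|q|$. The complex $\RG(\bR^n;A_t)$ computes the reduced cohomology of $\{(x,q)\in\bR^n\times\Sigma\mid|q-x|\leq t\}$. Scaling $x$ to zero is a deformation retraction of this space onto $\{0\}\times\Sigma$. Hence the restriction of $A_t$ to its stalk at the origin is a morphism
\begin{equation}
A_t\to\bk_{\{0\}}[1-n]
\end{equation}
which induces an isomorphism on $\RG(\bR^n;-)$. By \eqref{iso}, its composite with $\tau_{\leq j}A_t\to A_t$ is nonzero. This is impossible, because the source of the composite lies in degrees $\leq j$ and its target lies in degree $n-1>j$.
\end{proof}

\begin{remark}
Assumption \ref{finite} cannot be dropped here. For a round ball, $A$ has cohomology only in degrees $-1$ and $n-1$.
\end{remark}

\section{Concurrent normals}
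In this section, we prove the theorems of the introduction.

\subsection{Alternation}
\begin{proof}[Proof of Theorem \ref{alternation}]
We apply Proposition \ref{chord} to
\begin{equation}
F:=\tau_{\leq j-1}A,\qquad G:=\tau_{\geq i}A.
\end{equation}
Since $0\leq i\leq j-1\leq n-2$, the composite $F\to A\to G$ induces the identity of $H^i(A)$. It is nonzero by Proposition \ref{nonzero}. The condition on $\MS(G)$ holds by Lemma \ref{support}. By the same lemma, a point of the closed set \eqref{compact} satisfies $1+d(x)\leq t<t'\leq1+\mu(x)$ and
\begin{equation}
2\epsilon\,d(x)\leq(t'-1)^2-(t-1)^2\leq D^2 .
\end{equation}
So this set is compact.

We obtain $x$, $\xi$ and $t<t'$ with $(\xi,1)\in\MS_{(x,t)}(G)$ and $(\xi,1)\in\MS_{(x,t')}(F)$. The point $(x,t)$ lies in $Q$, and hence so does $(x,t')$. By Lemma \ref{support}.3, we have $\xi\in\conv U(x,t)\cap\conv U(x,t')$. By Lemma \ref{hulls}, we have $t>1$ and $|\xi|<1$. Lemma \ref{support}.4 then gives $(\xi,1)\in\MS_{(x,t)}(\tau_{\leq i-1}A)$. Applying Proposition \ref{tie} at $(x,t)$ and at $(x,t')$, we get $m_i(x,t)\geq2$ and $m_j(x,t')\geq2$.
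\end{proof}

\subsection{Counting the feet}
\begin{proof}[Proof of Theorem \ref{main}]
It suffices to prove 2, so Assumption \ref{finite} is in force. Take $x$ as in Theorem \ref{alternation} for $(i,j)=(1,3)$. The barcode of $g_x$ has two ends of index $1$ and two ends of index $3$. The finite ends of the unbounded bars have indices $0$ and $n-1\geq4$. Hence our four ends belong to bounded bars. The two ends of a bounded bar have consecutive indices, so no bar contains two of the four ends. Thus $g_x$ has at least four bounded bars. By Proposition \ref{count}, almost every point near $x$ has at least ten feet.
\end{proof}

\subsection{Position of the point}\label{position}
Passing from $K$ to an outer parallel body preserves the normal lines and keeps distinct feet distinct. Hence, for every convex body in $\bR^5$, all sufficiently large outer parallel bodies satisfy Conjecture \ref{conj} as stated. For $K$ itself, the information on indices gives the following criterion.

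\begin{proposition}
Let $n\geq5$ and keep Assumption \ref{finite}. Suppose that $\partial K$ is of class $C^2$, and let $\ell(p)$ be the length of the chord of $K$ along the normal at $p$. If at every $p\in\partial K$ at least two principal curvatures exceed $1/\ell(p)$, then some interior point of $K$ has at least ten feet.
\end{proposition}
\begin{proof}
Take $x$ as in the preceding proof. By Proposition \ref{count}, there is a point $y$ with at least ten feet such that $g_y$ has a nondegenerate critical point $q$ of index $1$. It is not a minimum, so it is inner. Thus $y=p-\rho\,\nu(q)$ with $p=p(q)$ and $\rho>0$.

Let $\kappa_1\geq\kappa_2\geq\cdots$ be the principal curvatures of $\partial K$ at $p$. Those of $\Sigma$ at $q$ are $\kappa_l/(1+\kappa_l)$. The eigenvalues of $\mathrm{id}-(1+\rho)\,d\nu_q$ are therefore $(1-\rho\kappa_l)/(1+\kappa_l)$. Only one of them is negative, so $\rho\leq1/\kappa_2<\ell(p)$. Hence $y$ lies on the open normal chord, which is contained in $\Int K$.
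\end{proof}

\begin{remark}
For $i=0$, the point constructed in the proof of Theorem \ref{alternation} is always interior. Indeed, Proposition \ref{tie} gives $\tilde H^{-1}(\Sigma_{x,t-\eta})\neq0$, so the minimum of $g_x$ is attained at inner critical points, and $x\in\Int K$ by Lemma \ref{critical}.1. The pair $(0,2)$ yields two bounded bars for $n=3$ and three for $n=4$. This recovers Theorem \ref{known} under Assumption \ref{finite}. We do not know whether every convex body in $\bR^5$ has an interior point with ten feet.
\end{remark}

\end{document}
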